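\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Zeros of matrix-valued orthogonal polynomials related to hexagon tilings with arbitrary periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting zero distribution of the determinant, and of every entry, of the matrix-valued orthogonal polynomials (MVOPs) that come from periodically weighted lozenge tilings of a hexagon. The two periods, the weights of the horizontal steps and the proportions of the hexagon are arbitrary, and the spectral curve can have any genus. The limits are given by a triple of subharmonic functions on the spectral curve.

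Groot and Kuijlaars treated $2\times2$ matrices, a regular hexagon and one parameter $\frac19<\alpha\le1$, and their result on the upper right entry depended on an unproved geometric condition. That result now holds unconditionally, and we give the limits explicitly for the remaining values of $\alpha$. We also show that the geometric condition is true for $\frac19<\alpha<1$ and degenerates at $\alpha=1$.
\end{abstract}

\section{Introduction and reduction to a scalar identity}\label{sec:intro}

This paper extends the results of Groot and Kuijlaars \cite{GK} on the zeros of MVOPs to all matrix sizes, all periods and all shapes of the hexagon. We first define the polynomials and turn their orthogonality into a three-term identity on a Riemann surface. The asymptotic results are in Section~\ref{sec:results}.

\subsection{The MVOPs}

Fix integers $d\ge2$, $m\ge1$ and numbers $\alpha_{j,i}>0$ that are $m$-periodic in $j$ and $d$-periodic in $i$. Put
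\begin{equation}\label{eq:W}
T_j(z)=\begin{pmatrix}\alpha_{j,0}&1&&\\&\alpha_{j,1}&\ddots&\\&&\ddots&1\\ z&&&\alpha_{j,d-1}\end{pmatrix},
\qquad W=T_1T_2\cdots T_m .
\end{equation}
Rows and columns are numbered from $0$. Fix positive integers $k,K,L$ such that
\[
a=dk,\qquad c=d(K-k),\qquad b=mL-c
\]
are positive. Let $P_n$ be the monic $d\times d$ matrix polynomial of degree $nk$ with
\begin{equation}\label{eq:MVOP}
\frac1{2\pi i}\oint_{|z|=1}P_n(z)\frac{W(z)^{nL}}{z^{nK}}\,z^j\,\dd z=0_d,\qquad j=0,\dots,nk-1 .
\end{equation}
It exists and is unique, see \cite[Lemma 4.8]{DK} or Lemma~\ref{lem:paths} below. It belongs to the hexagon with sides
\[
A=na,\qquad B=nb,\qquad C=nc,
\]
and all rational proportions $a:b:c$ occur. The weights of \cite{GK} have $d=2$ and $\alpha_{j,1}=1$. The asymptotic results there are for $m=1$ and $(k,K,L)=(1,2,4)$.

The most general doubly periodic model has positive numbers in place of the ones in \eqref{eq:W} and in front of $z$. They can be scaled away by replacing $T_j$ with a multiple of $\Delta_{j-1}T_j\Delta_j^{-1}$, where the $\Delta_j$ are diagonal and $\Delta_0=\Delta_m$, provided that their products along the $\gcd(d,m)$ diagonal cycles of the period torus agree. This only conjugates $P_n$ by a diagonal matrix. In particular, our results cover every doubly periodic weighting with coprime periods.

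\subsection{The spectral curve}

The spectral curve is $\det(\lambda I_d-W(z))=0$. We will see that it is irreducible, and that its normalization $\cR$ has a single point $\infty$ over $z=\infty$. Let $g$ be the genus of $\cR$, and put
\[
\cP_1=\{\lambda=0\},\qquad \cP_2=\{z=0\},\qquad \cP_3=\{\infty\},\qquad \cP=\cP_1\cup\cP_2\cup\cP_3 .
\]
The spectral curve is a Harnack curve by \cite[Theorem 5.1]{KOS}. We use the following properties of such curves from \cite{Mi,MR}, see also \cite[Section 2.2]{KO}.
\begin{itemize}
\item[(H1)] Two points of the curve with $|z|=|z'|\ne0$ and $|\lambda|=|\lambda'|\neq0$ are equal or complex conjugate.
\item[(H2)] The only singular points of the curve in $\C^2$ are isolated real nodes.
\item[(H3)] The real points of $\cR$ form $g+1$ ovals $O_0,\dots,O_g$. The sets $\cP_1,\cP_2,\cP_3$ lie on three disjoint arcs of $O_0$.
\end{itemize}
Let $e=(e_0,\dots,e_{d-1})^T$ be the meromorphic eigenvector on $\cR$ with $We=\lambda e$ and $e_0=1$. We extend it by $e_{i+d}=ze_i$. Let $D$ be the polar divisor of the vector $e$ on $\cR\setminus\{\infty\}$.

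\begin{proposition}\label{prop:curve}
\begin{enumerate}
\item[\rm(a)] The curve is irreducible. There is a local coordinate $t$ at $\infty$ in which
\[
z=t^{-d},\qquad \lambda=t^{-m}(1+O(t)),\qquad e_i=\xi_it^{-i}(1+O(t)),
\]
where $\xi_{i+d}=\xi_i>0$ and the error term is uniform in $i$.
\item[\rm(b)] $D$ consists of $g$ simple points, one on each of $O_1,\dots,O_g$.
\end{enumerate}
\end{proposition}

Part (b) is a form of \cite[Theorem 1]{KO}. We include a proof because we need it on the normalization of a possibly singular curve.

\subsection{A three-term identity}

We identify a finite sequence $x=(x_i)_{i\ge0}$ with the polynomial row vector whose $i$th entry is $\sum_l x_{dl+i}z^l$. Let $y=(y_i)$ be the sequence of its product with $W^{nL}$, and let $V_n$ be the space of real $x=(x_0,\dots,x_{A+d-1})$ with
\[
y_i=0\qquad\text{for } C\le i<A+C .
\]
Then \eqref{eq:MVOP} says that the rows of $P_n$ are in $V_n$. For $x\in V_n$ we define
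\begin{equation}\label{eq:f}
f=\sum_i x_ie_i,\qquad f_1=\lambda^{nL}f,\qquad f_2=-\sum_{i\ge A+C}y_ie_i,\qquad f_3=-\sum_{i<C}y_ie_i .
\end{equation}
Since $We=\lambda e$, we have
\begin{equation}\label{eq:three}
f_1+f_2+f_3=0 .
\end{equation}
Give the points of $\cP$ the masses
\[
\kappa(p)=L\ord_p\lambda\ \text{ on }\cP_1,\qquad \kappa(p)=K\ord_pz\ \text{ on }\cP_2,\qquad \kappa(\infty)=a+b,
\]
so that $\kappa(\cP_1)=b+c$ and $\kappa(\cP_2)=a+c$. The $f_j$ are holomorphic sections of the line bundle of $D_n=D+(A+B+C+d-1)\infty$. Their zero divisors $N_j=(f_j)+D_n\ge0$ satisfy
\begin{equation}\label{eq:N}
\deg N_j=n(a+b+c)+d-1+g,\qquad N_j\ge n\kappa\ \text{ on }\cP_j,\qquad N_3(\infty)\ge n\kappa(\infty)+d .
\end{equation}

\section{Asymptotic results}\label{sec:results}

\subsection{Discussion}

The MVOPs \eqref{eq:MVOP} were introduced by Duits and Kuijlaars \cite{DK}. Their asymptotic behavior has so far been found by Riemann--Hilbert analysis, in cases where an equilibrium measure is known explicitly. The papers \cite{CDKL,Ch,GK} deal with curves of genus zero and a regular hexagon. Kuijlaars \cite{Ku} obtained strong asymptotics, and the limiting zero distribution of $\det P_n$, for $d=m=3$, a regular hexagon and a two-parameter family of weights of the form \eqref{eq:W}. He also raised the problem of general parameters, shapes and periods. The recent work of van Horssen and Kuijlaars \cite{HK} concerns the same family. Bertola, Groot and Kuijlaars \cite{BGK} constructed critical measures in higher genus by a max-min problem, as a first step towards the general case. The double cover of $\cR$ defined by the quadratic differential below has a counterpart in the work of Bobenko and Bobenko \cite{BB} on limit shapes.

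We do not need to know the equilibrium measure in advance. We take limits in \eqref{eq:three} and identify them with the maximum principle. Several ingredients are borrowed. Passing from a linear relation to a family of subharmonic functions follows Eremenko and Sodin \cite{ES}. The use of a Riccati equation to get a quadratic differential is classical, see \cite{MFR}. Our triples are harmonic maps into a tree, for which the subharmonicity of the distance and the link with quadratic differentials are known from \cite{GS,Wo}. Counting zeros of differentials on ovals is standard in the theory of dimers, see for example \cite{KO,HK}.

Our results have two limitations. They are $n$th root asymptotics, so they allow $o(n)$ outlying zeros, and they do not replace the strong asymptotics of \cite{GK,Ku} where these apply. Moreover, we do not treat weightings that cannot be brought to the form \eqref{eq:W}, such as the one in \cite{Ch}.

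\subsection{Equilibrium triples}

\begin{definition}\label{def:triple}
An \emph{equilibrium triple} $u=(v_1,v_2,v_3)$ consists of three continuous subharmonic functions on $\cR\setminus\cP$ with the following properties.
\begin{enumerate}
\item[(i)] At each point, two of the $v_j$ have a common value $\Phi\ge0$ and the third equals $-\Phi$.
\item[(ii)] If $p\in\cP_j$ and $s$ is a local coordinate at $p$, then $v_j-\frac12\kappa(p)\log|s|$ extends harmonically to $p$.
\end{enumerate}
The triple \emph{splits} if there is a harmonic function $H$ on $\cR\setminus\cP$ that agrees with one of the $v_j$ near each point, and with $v_3$ near $\infty$.
\end{definition}

We write $\Omega_j=\{v_j<0\}$. All three functions are harmonic on $\Omega_j$, because $v_j$ and $-v_j$ are both subharmonic there. We also put
\[
h=\tfrac L2\log|\lambda|+\tfrac K2\log|z| .
\]

\begin{theorem}\label{thm:triple}
There is exactly one equilibrium triple that does not split. It is invariant under complex conjugation, and the following hold.
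\begin{enumerate}
\item[\rm(a)] $Q=(2\partial v_j)^2$ is a meromorphic quadratic differential on $\cR$ that does not depend on $j$. Near a point where $\Phi=0$ and $Q\neq0,\infty$, the $v_j$ are $\Re s$, $-\Re s$ and $|\Re s|$ in some order, where $s$ is a local coordinate with $Q=\dd s^2$.
\item[\rm(b)] For any sequence of non-zero vectors $x\in V_n$ there are $\theta_n>0$ such that $\frac1n\log|\theta_nf_j|\to v_j+h$ in $L^1(\cR)$ for $j=1,2,3$.
\end{enumerate}
\end{theorem}

For this triple, define the constant $\gamma$ by $v_1=-\frac{a+b}2\log|t|+\gamma+o(1)$ at $\infty$, and put
\begin{equation}\label{eq:G}
G=v_1+h-L\log|\lambda|-\gamma,\qquad \mu=\frac1{2\pi a}\Delta G\quad\text{on }\cR\setminus\{\infty\}.
\end{equation}
The singularities at $\cP_1\cup\cP_2$ cancel. So $G$ is continuous and subharmonic on $\cR\setminus\{\infty\}$, and $G=k\log|z|+o(1)$ at $\infty$. Thus $\mu$ is a probability measure. By part (a), it is carried by the trajectories of $Q$ that separate $\Omega_2$ from $\Omega_3$, with density $\frac1{\pi a}|Q|^{1/2}$.

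\subsection{Zeros of $\det P_n$}

\begin{theorem}\label{thm:det}
For every choice of $d,m,\alpha_{j,i},k,K,L$ as in Section~\ref{sec:intro}, we have
\[
\lim_{n\to\infty}\frac1n\log|\det P_n(z)|=\sum_{z(p)=z}G(p)\qquad\text{in }L^1_{\rm loc}(\C).
\]
The normalized zero counting measures of $\det P_n$ converge weakly to the pushforward of $\mu$ under $p\mapsto z(p)$.
\end{theorem}

\subsection{Zeros of the entries of $P_n$}

Put $G^*(z)=\max_{z(p)=z}G(p)$. This function is subharmonic on $\C$, and $\nu=\frac1{2\pi k}\Delta G^*$ is a probability measure.

\begin{theorem}\label{thm:entries}
For every choice of the parameters, the following hold.
\begin{enumerate}
\item[\rm(a)] If $z(p)=z(p')\ne\infty$ and $|\lambda(p)|>|\lambda(p')|$, then $G(p)<G(p')$.
\item[\rm(b)] For all $i$ and $j$ we have $\frac1n\log|(P_n)_{ij}|\to G^*$ in $L^1_{\rm loc}(\C)$. The normalized zero counting measures of $(P_n)_{ij}$ converge weakly to $\nu$.
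\end{enumerate}
\end{theorem}

\subsection{The constant parameter and the geometric condition}\label{sec:constant}

We return to the setting of \cite[Section 2]{GK}, where $W=\left(\begin{smallmatrix}\alpha&1\\ z&1\end{smallmatrix}\right)$ and $(k,K,L)=(1,2,4)$. Now $\cR$ is the $\lambda$-sphere, and
\[
z=(\lambda-1)(\lambda-\alpha)=\zeta^2-\beta^2,\qquad \zeta=\lambda-\tfrac{1+\alpha}2,\qquad \beta=\tfrac{1-\alpha}2 .
\]
A rescaling of $\lambda$ exchanges $\alpha$ and $1/\alpha$, so we take $\alpha\le1$.

For $\alpha>\frac19$, \cite[Proposition 2.3]{GK} identifies $\mu$ with the measure $\mu_0$ on the trajectory $\Sigma_0$ of that paper, and $G$ with twice the real part of its $g$-function. Theorem~\ref{thm:entries}(a) gives $G(-\zeta)>G(\zeta)$ for $\Re\zeta>0$. This is exactly the inequality assumed in \cite[Theorem 2.5]{GK}, which therefore holds unconditionally. Part (b) confirms the numerical observation in \cite{GK} that all four entries have the same limit. In the remaining range the answer is elementary.

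\begin{corollary}\label{cor:low}
Let $0<\alpha\le\frac19$, and put
\[
r(\lambda)=\frac{\lambda^2(\lambda-1)}{\lambda-\alpha},\qquad \lambda_\pm=\frac{1+3\alpha\pm\sqrt{(1-\alpha)(1-9\alpha)}}4,\qquad \tau=|r(\lambda_-)| .
\]
Let $E_1$ be the component of $\{|r|<\tau\}$ that contains $1$. Then $\mu=\frac1{2\pi}|\dd\arg r|$ on $\partial E_1$, and
\[
G=2\log|\lambda-1|\ \text{ outside }E_1,\qquad G=2\log\frac{\tau|\lambda-\alpha|}{|\lambda|^2}\ \text{ in }E_1 .
\]
\end{corollary}

The geometric condition is no longer needed, but it can be settled as well. As in \cite{GK}, let $\Omega_0$ be the domain in the $\zeta$-plane bounded by $\Sigma_0\cap\{\Re\zeta\ge0\}$ and its image under $\zeta\mapsto-\zeta$.

\begin{theorem}\label{thm:geom}
For $\frac19<\alpha<1$, the part of $\Sigma_0$ in $\Re\zeta<0$ is contained in $\Omega_0$. For $\alpha=1$ it lies on $\partial\Omega_0$.
\end{theorem}

\subsection{Overview of the rest of the paper}

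Section~\ref{sec:prelim} contains the proof of Proposition~\ref{prop:curve} and an estimate that comes from the tiling model. Theorems~\ref{thm:triple}, \ref{thm:det} and \ref{thm:entries} are proved in Sections~\ref{sec:triple}, \ref{sec:det} and \ref{sec:entries}. Section~\ref{sec:const} deals with the constant parameter.

\section{The spectral curve and non-intersecting paths}\label{sec:prelim}

We write $\eta=e^{2\pi i/d}$. Away from the branch points, $p_1(z),\dots,p_d(z)$ denote the points of $\cR$ over $z$, and $E(z)$ is the matrix with columns $e(p_l(z))$.

\subsection{Proof of Proposition~\ref{prop:curve}}

(a) Put $z=t^{-d}$ and let $\Pi$ be the cyclic shift matrix. Conjugation by $\operatorname{diag}(t^{-i})$ turns $t^mW$ into
\[
\prod_{j=1}^m\bigl(\Pi+t\operatorname{diag}(\alpha_{j,i})_i\bigr)=\Pi^m+t\Pi'+O(t^2),
\]
where $\Pi'$ is a positive diagonal matrix times $\Pi^{m-1}$. The fixed vectors of the unitary matrix $\Pi^m$ are those with period $\gcd(d,m)$. The compression of $\Pi'$ to this subspace is a cyclic shift with positive weights. It has a simple eigenvalue $\chi>0$ with a positive eigenvector $(\xi_i)$, which we normalize by $\xi_0=1$.

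By analytic perturbation theory, $W$ has an eigenvalue $t^{-m}(1+\chi t+O(t^2))$ that is meromorphic in $t$, with an eigenvector of the stated form. The substitutions $t\mapsto\eta^lt$ give $d$ different eigenvalues. So all eigenvalues form one cycle around $z=\infty$, and (a) follows.

\medskip
(b) We first show that the ratios $r_i=e_{i+1}/e_i$ take values in $\R\cup\{\infty\}$ only on the ovals. This is the positivity behind the T-graphs of \cite{KS}. Put $e^{(m)}=e$ and
\[
e^{(j-1)}_i=\alpha_{j,i}e^{(j)}_i+e^{(j)}_{i+1},
\]
so that $e^{(0)}=\lambda e$. Each ratio $e^{(j)}_{i+1}/e^{(j)}_i$ has a pole at $\infty$. Hence there is a dense set on which all of them are finite and non-real.

At such a point, let $\vartheta_{j,i}\in(-\pi,\pi)$ be their arguments. The number $e^{(j-1)}_i$ lies strictly inside the angle between $e^{(j)}_i$ and $e^{(j)}_{i+1}$. Therefore, summing over a period,
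\[
\sum_i|\vartheta_{j-1,i}|\le\sum_i|\vartheta_{j,i}|,
\]
and the inequality is strict unless all $\vartheta_{j,i}$ have the same sign. Since $\vartheta_{0,i}=\vartheta_{m,i}$, equality holds for every $j$. Thus all $\Im r_i$ have the same sign on a dense set.

If one $r_i$ is real or infinite at $p$, then it is real on an arc through $p$, and $\Im r_i$ changes sign across that arc. So all the ratios are real on the arc, and then so are $z$, $e$ and $\lambda$. Hence $p$ lies on an oval, as claimed. It follows that $e_1=r_0$ has no critical points on the ovals. So it maps each oval onto $\R\cup\{\infty\}$, and $D$ has a point on each of $O_1,\dots,O_g$.

It remains to show that $\deg D=g$. Fix $z_0\in\C$. At a point $p$ over $z_0$, let $n_p$ be the ramification index of $z$, and let $\tilde e$ be a holomorphic multiple of $e$ with $\tilde e(p)\ne0$.
\begin{itemize}
\item If $n_p>1$, then the curve is smooth at $p$ by (H2), and $s=\lambda-\lambda(p)$ is a local coordinate. We have $(W(z_0)-\lambda(p))\tilde e=s\tilde e+O(s^{n_p})$, so the first $n_p$ Taylor coefficients of $\tilde e$ form a Jordan chain.
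\item The two points over a node are conjugate, non-real and unramified. Their eigenvectors are independent, because the $r_i$ are non-real there.
\end{itemize}
Altogether these vectors form a basis of $\C^d$. Dividing out the Vandermonde determinants of the local coordinates, we find that the rational function $(\det E)^2$ has order $\sum_p(n_p-1-2D(p))$ at $z_0$. By (a) it has a pole of order $d-1$ at infinity. The Riemann--Hurwitz formula gives $\sum_{p\neq\infty}(n_p-1)=2g+d-1$, and so $\deg D=g$. \qed

\subsection{Non-intersecting paths}

\begin{lemma}\label{lem:paths}
The polynomial $P_n$ exists and is unique. There is $\Lambda>0$ such that, for large $n$ and $r=0,\dots,d-1$, the space $V_n$ contains a vector $x^{(r)}$ with
\[
x_{A+r}=1,\qquad x_i=0\ \ (i>A+r),\qquad y_i=0\ \ (C-r\le i<A+C),\qquad y_{C-r-1}\ne0,
\]
and
\begin{equation}\label{eq:tame}
|x_i|\le\Lambda n|x_{i+1}|\ \ (0\le i<A+r),\qquad |y_i|\le\Lambda n|y_{i+1}|\ \ (0\le i<C-r-1).
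\end{equation}
\end{lemma}

\begin{proof}
Consider paths with horizontal steps $(j-1,i)\to(j,i)$ of weight $\alpha_{j,i}$ and diagonal steps $(j-1,i)\to(j,i+1)$ of weight $1$. Then $y=xM$, where $M_{il}$ is the total weight of the paths from $(0,i)$ to $(B+C,l)$. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the minor $Z(I,J)$ of $M$ is the total weight of the non-intersecting path systems from the heights $I$ to the heights $J$.

Write $I_r=[0,A+r-1]$ and $J_r=[C-r,A+C-1]$. Then $Z(I_r,J_r)>0$ for $0\le r\le C$. The case $r=0$ gives the existence and uniqueness of $P_n$. Cramer's rule gives $x^{(r)}$, with
\[
|x_i|=\frac{Z(I_{r+1}\setminus\{i\},J_r)}{Z(I_r,J_r)},\qquad |y_i|=\frac{Z(I_{r+1},\{i\}\cup J_r)}{Z(I_r,J_r)}\quad(i<C-r).
\]
In particular $y_{C-r-1}\neq0$.

Along a path, height minus time does not increase. In a system counted by $|y_i|$, change the last horizontal step of the lowest path into a diagonal step. The end of this path moves from $i$ to $i+1$. On the part that has moved, height minus time equals $i+1-B-C$, while on all other paths it is at least $i+2-B-C$. So the new system is non-intersecting. The map loses one factor $\alpha_{j,l}$, and it is at most $(B+C)$-to-one. This proves the second bound in \eqref{eq:tame}.

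For the first bound, take the path that starts at $i+1$. Move its starting point down to $i$, and change its first horizontal step into a diagonal step. On the part that has moved, height minus time equals $i$, while on the lower paths it is at most $i-1$. We conclude in the same way.
\end{proof}

The matrix polynomial with rows $x^{(0)},\dots,x^{(d-1)}$ is $P_n$ multiplied on the left by a constant unit lower triangular matrix. By \eqref{eq:tame}, this matrix and its inverse have entries of size $n^{O(1)}$.

\section{Proof of Theorem~\ref{thm:triple}}\label{sec:triple}

Take non-zero vectors $x\in V_n$. We show that, after normalization, every subsequence has a further subsequence along which the functions $\frac1n\log|f_j|-h$ converge to an equilibrium triple. We then show that this triple does not split, and that there is only one such triple.

\subsection{Compactness}\label{sec:compact}

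For $i\ne j$ we have
\begin{equation}\label{eq:mass}
\kappa(\cP_i)+\kappa(\cP_j)>a+b+c .
\end{equation}
So, for large $n$, no non-zero section of the bundle of $D_n$ vanishes to order $n\kappa$ on both $\cP_i$ and $\cP_j$. Since $f_1\not\equiv0$, it follows from \eqref{eq:three} and \eqref{eq:N} that no $f_j$ vanishes identically and that no two are proportional. Thus the Wronskian
\[
\omega=f_1\,\dd f_2-f_2\,\dd f_1=f_2\,\dd f_3-f_3\,\dd f_2=f_3\,\dd f_1-f_1\,\dd f_3
\]
is non-zero. It satisfies $(\omega)+2D_n\ge0$, and this divisor is at least $n\kappa-1$ on $\cP$. Hence the meromorphic function
\[
\rho=\frac{\omega}{\lambda^{nL}z^{nK}\,\dd z}
\]
has a bounded number of poles, and therefore also a bounded number of zeros.

We multiply $x$ by the constant $\theta_n>0$ for which $\log|\rho|$ has mean zero with respect to a fixed smooth area form. Then $\log|\rho|$ is the Green potential of a bounded number of point masses, so it is bounded in $W^{1,1}(\cR)$.

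Put $v_{j,n}=\frac1n\log|f_j|-h$. As measures on $\cR$,
\[
\tfrac1{2\pi}\Delta v_{j,n}=\tfrac1nN_j-\tfrac12\kappa+O(\tfrac1n).
\]
Along a subsequence, $N_j/n$ converges weakly to a measure $\sigma_j$ of mass $a+b+c$ with $\sigma_j\ge\kappa$ on $\cP_j$. Then $v_{j,n}$ minus its mean converges in $W^{1,1}(\cR)$, and we may assume that the functions and their gradients converge almost everywhere. By \eqref{eq:mass} the $\sigma_j$ are pairwise different. So any two of the limiting gradients differ on a set of positive measure.

The identity $\omega=\pm f_if_j\,\dd\log(f_i/f_j)$ gives
\[
v_{i,n}+v_{j,n}=\tfrac1n\log|\rho/n|-\tfrac1n\log|2\partial_z(v_{i,n}-v_{j,n})| .
\]
The right-hand side has a non-negative lower limit almost everywhere. It tends to $0$ almost everywhere on the set where the limiting gradients differ. So the sum of any two of the three means converges, and hence each mean does. Thus $v_{j,n}\to v_j$ in $W^{1,1}(\cR)$, and almost everywhere
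\begin{equation}\label{eq:pair}
v_i+v_j\ge0,\quad\text{with equality where }\nabla v_i\ne\nabla v_j\qquad(i\ne j).
\end{equation}
By \eqref{eq:three}, the maximum of $v_1,v_2,v_3$ is attained at least twice almost everywhere.

We take the representatives $v_j$ that are subharmonic on $\cR\setminus\cP$. They are invariant under conjugation because $x$ is real. If $p\in\cP_j$ has local coordinate $s$, then the functions
\begin{equation}\label{eq:poles}
v_j-\tfrac12\kappa(p)\log|s|\qquad\text{and}\qquad v_i+\tfrac12\kappa(p)\log|s|\quad(i=1,2,3)
\end{equation}
are subharmonic across $p$.

\subsection{The limit is an equilibrium triple}

Work in a coordinate disk that avoids $\cP$, and write $\omega=\omega(s)\,\dd s$. The functions $Y=f_j\,\omega(s)^{-1/2}$ have constant Wronskians. So all three solve one equation $Y''=n^2q_nY$, where $q_n$ is meromorphic with a bounded number of poles, each of order at most two. With $\varphi_n=Y'/(nY)$ we have
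\[
q_n=\varphi_n^2+\varphi_n'/n,\qquad \varphi_n\to2\partial_sv_j\ \text{ in }L^1 .
\]
The function $\varphi_n$ is a sum of $O(n)$ terms $\pm\frac1{2n}(s-s_l)^{-1}$ and a holomorphic function that is bounded in $L^1$. On smaller disks we therefore get $\int|\varphi_n'/n|^{3/4}=O(n^{-1/2})$. Hence $q_n\to(2\partial_sv_j)^2$ in $L^{1/2}_{\rm loc}$.

Multiply $q_n$ by the monic polynomial that cancels its poles. The products are holomorphic and bounded in $L^{1/2}_{\rm loc}$, so they form a normal family. We conclude that $(2\partial v_j)^2$ agrees almost everywhere with a meromorphic quadratic differential $Q\not\equiv0$ on $\cR\setminus\cP$, which is the same for all $j$.

Near a point where $Q\ne0,\infty$, choose a coordinate with $Q=\dd s^2$. Then $\nabla v_j=(\pm1,0)$ almost everywhere. So $v_j$ is a convex function of $\Re s$ with slopes $\pm1$, and in particular it is continuous.

Consider $w=\max_jv_j+\min_jv_j$ on the set of such points. It is the smallest of the sums $v_i+v_j$, so $w\ge0$. Where $w>0$, the three gradients agree by \eqref{eq:pair}, and $w-2v_1$ is locally constant. Hence $w$ is subharmonic. It is bounded above near the zeros and poles of $Q$, and by \eqref{eq:poles} also near $\cP$. So $w$ extends subharmonically to $\cR$ and is constant. The gradients do not agree almost everywhere, and so $w=0$. This is property (i) almost everywhere.

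In particular, the $v_j$ are locally bounded on $\cR\setminus\cP$. Every point is a Lebesgue point of a bounded subharmonic function, so (i) holds everywhere. Now $\Phi=\max_jv_j=\max_j(-v_j)$ is both upper and lower semicontinuous. Since $v_1+v_2+v_3=\Phi$, each $v_j$ is continuous.

Near $p\in\cP_j$ we have $v_j\to-\infty$, so $v_i=-v_j$ for $i\neq j$. Then \eqref{eq:poles} gives (ii), and $Q$ is meromorphic at $p$. The local form in Theorem~\ref{thm:triple}(a) follows from (i) and the convexity in $\Re s$.

\subsection{The limit does not split}

Suppose that $H$ is as in Definition~\ref{def:triple}. Then $|H|=\Phi$, and $H$ is invariant under conjugation, because this is true near $\infty$. The differential $2\partial H$ has simple poles on $\cP$ with residues $\pm\kappa/2$. Let $\cP^-$ be the set of poles where $H\to-\infty$. Then $\infty\in\cP^-$, and the residue theorem gives
\begin{equation}\label{eq:res}
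\kappa(\cP^-)=a+b+c .
\end{equation}

\emph{Step 1: $\cP^-$ does not meet both $\cP_1$ and $\cP_2$.}
Let $M=\#\cP$, so that $\partial H$ has $2g-2+M$ zeros. By symmetry, a critical point of the restriction of $H$ to an oval is a zero of $\partial H$ of the same order. Each of $O_1,\dots,O_g$ carries at least two such zeros.

By (H3), there are $M-3$ arcs of $O_0\setminus\cP$ with both ends in the same $\cP_j$. If $H$ has the same sign at both ends, the arc carries a zero. If the signs differ, the number of zeros on the arc is even, and we claim that it is positive. Otherwise $H$ vanishes at exactly one point of the arc, and the rest of the arc lies in $\Omega_j$. Near that point $H=v_l$ for some $l$. The side where $H<0$ forces $l=j$, and the side where $H>0$ forces $l\neq j$. This proves the claim.

By \eqref{eq:mass} and \eqref{eq:res}, $\cP^-$ contains neither all of $\cP_1$ nor all of $\cP_2$. If it met both, there would be two arcs with differing signs. This would give at least $2g+M-1$ zeros, which is too many.

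\emph{Step 2: two of the $v_j$ suffice.}
Write $\{i,j\}=\{1,2\}$ with $\cP^-\cap\cP_i=\emptyset$. Let $U_l\subset\cR$ be the open set of points that have a punctured neighborhood on which $H=v_l$. By (i) and the minimum principle, a point lies in two of these sets if and only if $H>0$ there, where we allow the value $+\infty$.

The compact set $F=\cR\setminus(U_j\cup U_3)$ lies in $U_i$. We have $H\le0$ on $F$ and $H>0$ on $U_i\setminus F$. Also $F\cap\cP\subset\cP^-\cap\cP_i=\emptyset$. Since $H$ has no local minimum outside $\cP$, the set $F$ is empty.

\emph{Step 3: counting zeros.}
Take a smooth function that is $1$ on $\cR\setminus U_j$ and $0$ on $\cR\setminus U_3$. Let $X$ be the set where it exceeds a regular value in $(0,1)$. For almost every such value we have $\partial X\subset\Omega_i$, and the convergence $v_{l,n}\to v_l$ is uniform on $\partial X$ along a subsequence. The latter follows from the $W^{1,1}$ convergence and the coarea formula.

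Thus $f_3/f_j=-1-f_i/f_j\to-1$ uniformly on $\partial X$. The argument principle gives $N_3(X)=N_j(X)$, that is,
\begin{equation}\label{eq:count}
N_3(X)+N_j(\cR\setminus X)=n(a+b+c)+d-1+g .
\end{equation}
Now $\infty\in X$, and the other points of $\cP^-$ lie in $\cP_j\setminus X$. By \eqref{eq:N} and \eqref{eq:res}, these points contribute at least $n(a+b+c)+d$ to the left-hand side.

On each oval $O_l$ with $l\geq1$, consider the real function that equals $f_3$ in $X$ and $-f_j$ outside $X$. The two expressions have the same sign near $\partial X$. If $O_l$ contributed nothing to \eqref{eq:count}, this function would change sign exactly once, namely at the point of $D$ on $O_l$. That is impossible on a closed curve. So the left-hand side of \eqref{eq:count} is at least $n(a+b+c)+d+g$, a contradiction.

\subsection{Uniqueness}

The vectors in $\R^3$ that satisfy (i) form three half-lines with a common end point. The path metric on this tree equals $|\Phi-\Phi'|$ for two points on one half-line, and $\Phi+\Phi'$ otherwise. In both cases
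\begin{equation}\label{eq:dist}
\dist(u,u')=\max_j(v_j-v_j')=\max_j(v_j'-v_j).
\end{equation}

\begin{lemma}\label{lem:dist}
If $u$ and $u'$ are triples of continuous subharmonic functions that satisfy {\rm(i)} on a domain, then $\dist(u,u')$ is subharmonic there.
\end{lemma}

\begin{proof}
It is enough to consider a point where the distance is positive. By symmetry we may assume $\Phi'>0$ at that point. Then the $v_j'$ are harmonic nearby, and \eqref{eq:dist} is a maximum of subharmonic functions.
\end{proof}

Let $u$ and $u'$ be different equilibrium triples. Their distance is subharmonic, and it is bounded by (ii). So it is a constant $\delta>0$. We may assume that $\Phi'=\Phi+\delta$ near $\infty$, and we show that $u$ splits.

Let $J(p)=\{j: v_j(p)-v_j'(p)=\delta\}$. This set is non-empty, and $J(q)\subset J(p)$ for $q$ near $p$. There are two possibilities.
\begin{itemize}
\item $J(p)=\{j\}$ and $v_j'(p)<0$. Then $v_j=v_j'+\delta$ is harmonic near $p$.
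\item $J(p)=\{j,l\}$ and $p\in\Omega_i$, where $i$ is the third index. Then $v_j=v_l$ is harmonic near $p$.
\end{itemize}
So $H(p)=v_j(p)$ with $j\in J(p)$ defines a harmonic function that agrees locally with one of the $v_j$. Near $\infty$ we have $J=\{3\}$. Thus $u$ splits.

Hence at most one equilibrium triple does not split. All subsequential limits therefore coincide, and Theorem~\ref{thm:triple} is proved. \qed

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

We use the following standard facts about subharmonic functions $\varphi_n$ on a domain, see \cite[Section 3.2]{Ho}.
\begin{itemize}
\item If $\varphi_n\to\varphi$ in $L^1_{\rm loc}$ with $\varphi$ continuous, then $\limsup\varphi_n\le\varphi$ locally uniformly.
\item If $\limsup\varphi_n\le H$ locally uniformly with $H$ harmonic, and $\varphi_n\to H$ at one point or in measure on an open subset, then $\varphi_n\to H$ in $L^1_{\rm loc}$.
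\item If the $\varphi_n$ are locally uniformly bounded above, then convergence in measure to a finite limit implies convergence in $L^1_{\rm loc}$.
\end{itemize}
Theorem~\ref{thm:triple} gives the growth of each element of the determinant. The difficulty is to exclude cancellation. We do this first at $\infty$, and then everywhere by continuation.

\subsection{Leading coefficients}

Let $f_j^{(r)}$ be the functions \eqref{eq:f} for $\theta_rx^{(r)}$, where $x^{(r)}$ is from Lemma~\ref{lem:paths} and $\theta_r$ is the normalizing constant of Section~\ref{sec:compact}. At $\infty$ we write
\begin{equation}\label{eq:lead}
f_1^{(r)}=\ell_{1,r}\,t^{-(A+B+C+r)}(1+\cdots),\qquad f_3^{(r)}=\ell_{3,r}\,t^{-(C-1-r)}(1+\cdots).
\end{equation}

\begin{lemma}\label{lem:lead}
We have $\frac1n\log|\ell_{1,r}|\to\gamma$, $\frac1n\log|\ell_{3,r}|\to-\gamma$ and $\frac1n\log\theta_r\to\gamma$.
\end{lemma}

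\begin{proof}
The function $\frac1n\log|t^{A+B+C+r}f_1^{(r)}|$ is subharmonic near $t=0$. It converges in $L^1$ to $v_1+h+(a+b+c)\log|t|$, which is harmonic and has the value $\gamma$ at $t=0$. So $\limsup\frac1n\log|\ell_{1,r}|\le\gamma$. Similarly $\limsup\frac1n\log|\ell_{3,r}|\le-\gamma$.

By \eqref{eq:tame} and Proposition~\ref{prop:curve}(a), the brackets in \eqref{eq:lead} are $1+O(n|t|)$ on a disk $|t|\le\varepsilon/n$. After decreasing $\varepsilon$, their logarithmic derivatives are $O(n)$ there. So
\[
\omega=f_1^{(r)}f_3^{(r)}\Bigl(-\frac{A+B+2r+1}{t}+O(n)\Bigr)\dd t .
\]
Thus $\rho$ has no zeros or poles in $0<|t|\le\varepsilon/n$, and on the circle $|t|=\varepsilon/(2n)$ we have
\[
\log|\rho|=\log|\ell_{1,r}\ell_{3,r}|+O(\log n).
\]
But $\log|\rho|$ is the Green potential of a bounded number of point masses, all at distance at least $\varepsilon/(2n)$ from this circle. Hence $\log|\ell_{1,r}\ell_{3,r}|=O(\log n)$, and both upper limits are limits. Finally, $\ell_{1,r}=\theta_r\xi_r$.
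\end{proof}

\subsection{Mixed determinants}

Let $\mathcal Z\subset\C$ be the finite set of $z$-coordinates of the branch points, the points of $\cP_1\cup\cP_2$ and of $D$, and the zeros and poles of $Q$. A \emph{branch} at a point over $\C\setminus\mathcal Z$ is a germ of a harmonic function $H$ with $|H|=\Phi$. By Theorem~\ref{thm:triple}(a) there are two branches at each point. They can be continued along all paths over $\C\setminus\mathcal Z$, and each branch agrees locally with some $v_j$.

Choose branches $H_l=v_{j_l}$ at the points $p_l(z_0)$, $l=1,\dots,d$. Near $z_0$, put
\[
F_n(z)=\det\Bigl(f^{(r)}_{j_l}(p_l(z))\Bigr)_{r,l},\qquad S(z)=\sum_{l=1}^d(H_l+h)(p_l(z)).
\]
Then $S$ is harmonic, and $\limsup\frac1n\log|F_n|\le S$ locally uniformly. We call the choice of branches \emph{good} if $\frac1n\log|F_n|\to S$ in measure near $z_0$.

This notion does not depend on the indices $j_l$. Indeed, if $H_l$ agrees with two of the $v_j$, then $H_l>0$ and the third one equals $-H_l$. By \eqref{eq:three}, exchanging the two indices replaces $F_n$ by $-F_n$ plus a term that is exponentially small compared with $e^{nS}$.

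\begin{lemma}\label{lem:good}
Every choice of branches is good.
\end{lemma}

\begin{proof}
Continue the branches along a path in $\C\setminus\mathcal Z$. The set of times at which the choice is good is open by definition. It is closed by the second of the facts above. So it is enough to consider large $z_0$. There $p_l$ has the coordinate $\eta^lt$, and each branch is $v_1$ or $v_3$.

Suppose that $s$ of the indices $j_l$ are $1$ and the others are $3$. Expand $F_n$ along the $s$ columns with index $1$. By \eqref{eq:lead}, the term in which these columns use the set of rows $I$ has a pole at $t=0$ of order at most
\[
\sum_{r\in I}(A+B+C+r)+\sum_{r\notin I}(C-1-r).
\]
This number has a strict maximum $N$ at $I=\{d-s,\dots,d-1\}$. So $t^NF_n$ is holomorphic at $t=0$, and its modulus there is
\[
\prod_{r\ge d-s}|\ell_{1,r}|\prod_{r<d-s}|\ell_{3,r}|
\]
times the moduli of two Vandermonde determinants in distinct roots of unity. The latter do not depend on $n$.

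By Lemma~\ref{lem:lead}, $\frac1n\log|t^NF_n|$ tends to $(2s-d)\gamma$ at $t=0$. This is also the value at $t=0$ of its harmonic upper bound
\[
S+\bigl(s(a+b+c)+(d-s)c\bigr)\log|t| .
\]
Hence it converges to this bound in $L^1$ near $t=0$, and the choice is good.
\end{proof}

\subsection{Conclusion of the proof}

For almost every $z_0$ we have $\Phi>0$ at all points over $z_0$. Then $v_1$ is a branch at each of them. For this choice,
\[
F_n=\theta_0\cdots\theta_{d-1}\,\det P_n\,\det E\,(\det W)^{nL}.
\]
Lemmas~\ref{lem:lead} and \ref{lem:good}, together with \eqref{eq:G}, show that $\frac1n\log|\det P_n|\to\sum_lG(p_l)$ locally in measure. These functions are locally uniformly bounded above outside a finite set, and hence everywhere by the maximum principle. So the convergence is in $L^1_{\rm loc}(\C)$.

We now apply the Laplacian and use $\deg\det P_n=na$. This gives vague convergence of the normalized zero counting measures to the pushforward of $\mu$. The limit has mass one, so the convergence is weak. \qed

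\section{Proof of Theorem~\ref{thm:entries}}\label{sec:entries}

\subsection{A Lipschitz estimate}

For $p,p'\in\cR\setminus\cP$, put
\[
\Psi(p,p')=\dist(u(p),u(p'))-\tfrac L2\bigl|\log|\lambda(p)/\lambda(p')|\bigr| .
\]

\begin{lemma}\label{lem:lip}
If $|z(p)|=|z(p')|$, then $\Psi(p,p')\le0$.
\end{lemma}

\begin{proof}
Fix $\vartheta\in\R$. For $z$ outside a suitable finite set, let $F(z)$ be the maximum of $0$ and the numbers $\Psi(p,p')$ with $z(p)=z$ and $z(p')=e^{i\vartheta}z$.

If such a pair has $|\lambda(p)|=|\lambda(p')|$, then $p'=p$ or $p'=\bar p$ by (H1), and $\Psi(p,p')=0$. Near any other pair, $\Psi$ is a subharmonic function of $z$ by Lemma~\ref{lem:dist}. Hence $F$ is subharmonic.

It remains to look at the exceptional points, where we use (ii).
\begin{itemize}
\item Near a non-zero $z$, the point $u(p)$ is at bounded distance from the point of the first half-line with $\Phi=\frac L2\log^+|1/\lambda(p)|$. The same holds for $p'$, so $F$ is bounded.
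\item Near $z=0$, both points are on the second half-line with $\Phi=-\frac K2\log|z|+O(1)$. So $F$ is bounded.
\item Near $z=\infty$, both points are on the third half-line with $\Phi=\frac{a+b}{2d}\log|z|+\gamma+o(1)$. So $F\to0$.
\end{itemize}
The maximum principle gives $F=0$. The lemma follows by continuity.
\end{proof}

\subsection{Proof of part (a)}

If $z(p)=z(p')$ and $|\lambda(p)|>|\lambda(p')|$, then \eqref{eq:G} and \eqref{eq:dist} give
\[
G(p)-G(p')\le\Psi(p,p')\le0 .
\]
Suppose that $G(p_0)=G(p_0')$ for one such pair, possibly with points in $\cP$. Parametrize nearby pairs with $z(p)=z(p')$ by a root of $z-z(p_0)$. Then $\Psi$ is subharmonic and non-positive on a punctured disk, and it tends to $0$ at the center. So it vanishes identically.

Thus there is an open set of points $p$ that have a partner $p'$ with $z(p')=z(p)$, $|\lambda(p')|<|\lambda(p)|$ and $\Psi(p,p')=0$. Write $\vartheta=\arg z$. We shrink the open set so that $z$ is a coordinate on it, $\Phi>0$ and $\partial_\vartheta\log|\lambda|\neq0$. This is possible because $\dd\log\lambda/\dd\log z$ is not constant.

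Move $p$ a little along $|z|=\text{const}$, in the direction in which $|\lambda|$ decreases, to a point $p''$. The triangle inequality gives
\[
0=\Psi(p,p')\le\Psi(p,p'')+\Psi(p'',p'),
\]
and so $\Psi(p,p'')=0$ by Lemma~\ref{lem:lip}. Therefore $\partial_\vartheta\Phi=\pm\frac L2\partial_\vartheta\log|\lambda|$ on an open set. The harmonic function $\Phi\mp\frac L2\log|\lambda|$ then equals $\chi\log|z|$ plus a constant, with $\chi\in\R$. By analytic continuation,
\[
Q=\Bigl(\chi\frac{\dd z}z\pm\frac L2\frac{\dd\lambda}\lambda\Bigr)^2\qquad\text{on }\cR .
\]
Comparing with (ii) at a point of $\cP_2$, we get $|\chi|=K/2$. At $\infty$ we then get $a+b=|(a+c)\pm(b+c)|$. This is impossible since $a,b,c>0$. \qed

\subsection{Proof of part (b)}

Let $f$ be the function \eqref{eq:f} for row $i$ of $P_n$. By Theorem~\ref{thm:triple}(b), there are constants $c_n$ such that $\frac1n\log|f|-c_n\to G$ in $L^1(\cR)$. For the vectors $x^{(r)}$ the same holds with $c_n=0$, by Lemma~\ref{lem:lead}. The row is a combination of the $x^{(r)}$ with coefficients of size $n^{O(1)}$, so $\limsup c_n\le0$. Since $t^{A+i}f$ has the value $\xi_i$ at $t=0$, while $G+a\log|t|$ vanishes there, we also have $\liminf c_n\ge0$. Thus $\frac1n\log|f|\to G$.

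The rows of $E^{-1}$ are left eigenvectors of $W$. So $(E^{-1})_{lj}=e^*_j(p_l)$ for a meromorphic function $e_j^*$ on $\cR$, and $e_j^*\not\equiv0$ because $E^{-1}$ is invertible. We obtain
\[
(P_n)_{ij}(z)=\sum_{l=1}^df(p_l(z))\,e_j^*(p_l(z)).
\]
For almost every $z$, the numbers $|\lambda(p_l(z))|$ are distinct by (H1). By part (a), one term of the sum then has a strictly larger exponential rate than the others. Hence $\frac1n\log|(P_n)_{ij}|\to G^*$ locally in measure, and in $L^1_{\rm loc}(\C)$ as before.

So the zero counting measures, divided by $nk$, converge vaguely to $\nu$. Their masses are at most one and $\nu$ has mass one. Therefore $\deg(P_n)_{ij}/(nk)\to1$, and the convergence is weak. \qed

\section{Proofs of Corollary~\ref{cor:low} and Theorem~\ref{thm:geom}}\label{sec:const}

\subsection{Proof of Corollary~\ref{cor:low}}

We construct the triple that does not split. The differential $(\dd\log r)^2$ is, up to a constant factor and a change of sign in the variable, the low temperature differential of \cite{CDKL}. What has to be checked is the choice of the level $\tau$.

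The function $r$ has degree three, and its critical points are $0$, $\infty$ and $\lambda_\pm$, where $\alpha<\lambda_-\le\sqrt\alpha\le\lambda_+<1$. Since $r(\alpha/\lambda)=\alpha/r(\lambda)$, we have $|r|=\sqrt\alpha$ on the circle $\Gamma=\{|\lambda|=\sqrt\alpha\}$. On $(\alpha,1)$, the function $|r|$ decreases up to $\lambda_-$, increases up to $\lambda_+$, and then decreases. So $\tau\le\sqrt\alpha\le|r(\lambda_+)|$. It follows that $\{|r|<\tau\}$ has two components, namely $E_0\ni0$ inside $\Gamma$ and $E_1\ni1$ outside $\Gamma$.

Each component of $\{|r|>\tau\}$ contains $\alpha$ or $\infty$. If there were only one, it would be simply connected by the Riemann--Hurwitz formula. Being symmetric, it would meet $\R\cup\{\infty\}$ in one arc. But $0$ and $1$ separate $\alpha$ from $\infty$. So there are two components, $E_\alpha$ and $E_\infty$.

The ray $(-\infty,-\sqrt\alpha)$ lies in $E_\infty$. For $\alpha<\frac19$, so do $\Gamma$ and the interval $(\lambda_-,\sqrt\alpha]$. For $\alpha=\frac19$, the circle $\Gamma$ is a level curve of $|r|$ whose only critical point is $\lambda_-$, and it has $E_\infty$ on its outer side. In both cases $E_\alpha$ lies inside $\Gamma$ and shares no boundary arc with $E_1$. Moreover $\lambda_-\in\partial E_\alpha\cap\partial E_\infty$.

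Define a triple by
\[
\Phi=\bigl|\log|r/\tau|\bigr|,\qquad \Omega_1=E_0,\qquad\Omega_2=E_1\cup E_\alpha,\qquad\Omega_3=E_\infty .
\]
Every arc of $\{\Phi=0\}$ separates two different $\Omega_j$, so the $v_j$ are subharmonic. Property (ii) holds because $\kappa(0)=\kappa(\infty)=4$ and $\kappa(1)=\kappa(\alpha)=2$.

If this triple split, then $H=-\log|r/\tau|$. This function is negative on both $E_\alpha$ and $E_\infty$, so it agrees with no single $v_j$ near $\lambda_-$. Hence we have found the triple of Theorem~\ref{thm:triple}. We have $v_1=\log|r/\tau|$ outside $E_1$ and $v_1=-\log|r/\tau|$ in $E_1$. The formulas now follow from \eqref{eq:G}. \qed

\subsection{Proof of Theorem~\ref{thm:geom}}

Put
\[
\varrho=\frac{(1+\sqrt\alpha)^2}4,\qquad \varepsilon=\frac{(1-\sqrt\alpha)^2}{\varrho}\in[0,1),\qquad \sigma=\frac{\sqrt\alpha}\varrho=1-\frac\varepsilon4,\qquad w=\frac z\lambda=\lambda+\frac\alpha\lambda-1-\alpha .
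\]
Then
\begin{equation}\label{eq:jouk}
w+4\varrho=\frac{(\lambda+\sqrt\alpha)^2}\lambda,\qquad w+\varepsilon\varrho=\frac{(\lambda-\sqrt\alpha)^2}\lambda .
\end{equation}
The quadratic differential of \cite[Definition 2.1]{GK} is
\[
\frac{(\lambda-\sqrt\alpha)^2\bigl(\lambda^2-(1+\alpha-\varrho)\lambda+\alpha\bigr)}{\lambda^2(\lambda-1)^2(\lambda-\alpha)^2}\,\dd\lambda^2=\frac{w+\varrho}{w^2(w+4\varrho)}\,\dd w^2 .
\]
Among its three trajectories that join the simple zeros, $\Sigma_0$ is the one that crosses the real axis at a point $\lambda>1$.

Substitute $w=\varrho s^2/(1+s)$ with $s=e^{i\vartheta}$. The differential becomes
\[
-\frac{1+2\cos\vartheta}{2+2\cos\vartheta}\,\dd\vartheta^2 .
\]
For $|\vartheta|<2\pi/3$ this is negative, and $\arg w=3\vartheta/2$, so $w$ avoids the negative real axis. At $\vartheta=\pm2\pi/3$ we have $w=-\varrho$. Thus the root $\lambda$ with $|\lambda|\ge\sqrt\alpha$ traces out $\Sigma_0$ as $\vartheta$ runs through $[-2\pi/3,2\pi/3]$.

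For $\alpha=1$ this root is $\lambda=1+s$. Then $\zeta=s$ and $\Omega_0$ is the unit disk, which proves the second statement. From now on $0<\varepsilon<1$.

We use the parameter $N=|1+s|^2$, which increases from $1$ at the end points of $\Sigma_0$ to $4$ at its midpoint. Put
\[
X(N)=\frac{|z|}{\varrho^2}=\frac{|\lambda|}{\varrho\sqrt N},
\]
so that $X(N)\ge\sigma/\sqrt N$ and $X(1)=\sigma$. The moduli of the two expressions in \eqref{eq:jouk} add up to $2(|\lambda|+\alpha/|\lambda|)$. This gives
\begin{equation}\label{eq:X}
2XN+\frac{2\sigma^2}X=2N+1+S(N),\qquad S(N)=\sqrt{\varepsilon N^2-\varepsilon(3-\varepsilon)N+1}.
\end{equation}
The quadratic under the root has discriminant $\varepsilon(1-\varepsilon)^2(\varepsilon-4)<0$. So $S$ is strictly convex.

We claim that $X$ is strictly increasing. For $X_0\ge\sigma$, consider the strictly convex function
\[
\varphi(N)=2N+1+S(N)-2X_0N-2\sigma^2/X_0 .
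\]
It has the sign of $X(N)-X_0$, because the left-hand side of \eqref{eq:X} increases with $X$ for $X\ge\sigma/\sqrt N$. First take $X_0=\sigma$. From $S(1)=1-\varepsilon$ and $S'(1)=-\varepsilon/2$ we get $\varphi(1)=\varphi'(1)=0$. So $X(N)>\sigma$ for $N>1$. Next take $X_0=X(N_1)$ with $N_1>1$. Then $\varphi(1)<0=\varphi(N_1)$, and so $\varphi<0$ on $[1,N_1)$. This proves the claim.

Hence $|z|$ and $|\lambda|$ increase strictly with $N$. So does
\[
\Re\lambda=\frac{1+\alpha+\Re w}{1+\alpha/|\lambda|^2},\qquad\text{where }\Re w=\tfrac12\varrho(N-3).
\]
Since $\Re\zeta$ is negative at the end points and positive at the midpoint, $\Sigma_0$ meets the imaginary axis in exactly two points $\zeta=\pm iy_0$, with $y_0>0$.

Put $r_0=y_0^2+\beta^2$. Then $|z|\ge r_0$ on $\partial\Omega_0$, while $|z|<r_0$ on the part of $\Sigma_0$ in $\Re\zeta<0$. The set $\{|\zeta^2-\beta^2|<r_0\}$ is connected because $r_0>\beta^2$. It contains the point $0\in\Omega_0$ and does not meet $\partial\Omega_0$. So it is contained in $\Omega_0$, and the theorem follows. \qed

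\begin{thebibliography}{99}
\bibitem{BGK} M. Bertola, A. Groot and A.B.J. Kuijlaars, Critical measures on higher genus Riemann surfaces, arXiv:2207.02068.
\bibitem{BB} A.I. Bobenko and N. Bobenko, Dimers and M-curves: limit shapes from Riemann surfaces, Duke Math. J. 175 (2026), arXiv:2407.19462.
\bibitem{Ch} C. Charlier, Doubly periodic lozenge tilings of a hexagon and matrix valued orthogonal polynomials, Stud. Appl. Math. 146 (2021), 3--80.
\bibitem{CDKL} C. Charlier, M. Duits, A.B.J. Kuijlaars and J. Lenells, A periodic hexagon tiling model and non-Hermitian orthogonal polynomials, Comm. Math. Phys. 378 (2020), 401--466.
\bibitem{DK} M. Duits and A.B.J. Kuijlaars, The two-periodic Aztec diamond and matrix valued orthogonal polynomials, J. Eur. Math. Soc. 23 (2021), 1075--1131.
\bibitem{ES} A. Eremenko and M. Sodin, The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, St. Petersburg Math. J. 3 (1992), 109--136.
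\bibitem{GV} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, Adv. Math. 58 (1985), 300--321.
\bibitem{GS} M. Gromov and R. Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, Publ. Math. IH\'ES 76 (1992), 165--246.
\bibitem{GK} A. Groot and A.B.J. Kuijlaars, Matrix-valued orthogonal polynomials related to hexagon tilings, J. Approx. Theory 270 (2021), arXiv:2104.14822.
\bibitem{Ho} L. H\"ormander, Notions of Convexity, Birkh\"auser, 1994.
\bibitem{HK} M.J. van Horssen and A.B.J. Kuijlaars, Asymptotic analysis of a $3\times3$-doubly periodic random lozenge tiling model of a hexagon, arXiv:2611.24278.
\bibitem{KO} R. Kenyon and A. Okounkov, Planar dimers and Harnack curves, Duke Math. J. 131 (2006), 499--524.
\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, Ann. of Math. 163 (2006), 1019--1056.
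\bibitem{KS} R. Kenyon and S. Sheffield, Dimers, tilings and trees, J. Combin. Theory Ser. B 92 (2004), 295--317.
\bibitem{Ku} A.B.J. Kuijlaars, Matrix valued orthogonal polynomials arising from hexagon tilings with $3\times3$-periodic weightings, arXiv:2412.03115.
\bibitem{MFR} A. Mart\'inez-Finkelshtein and E.A. Rakhmanov, Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials, Comm. Math. Phys. 302 (2011), 53--111.
\bibitem{Mi} G. Mikhalkin, Real algebraic curves, the moment map and amoebas, Ann. of Math. 151 (2000), 309--326.
\bibitem{MR} G. Mikhalkin and H. Rullg{\aa}rd, Amoebas of maximal area, Int. Math. Res. Not. 2001, 441--451.
\bibitem{Wo} M. Wolf, On the existence of Jenkins--Strebel differentials using harmonic maps from surfaces to graphs, Ann. Acad. Sci. Fenn. Ser. A I Math. 20 (1995), 269--278.
\end{thebibliography}

\end{document}
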